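\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}

\title{The Miyaoka--Yau defect and the boundary of KSBA moduli spaces}
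\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A canonically polarized manifold of dimension $n\geq2$ satisfies the Miyaoka--Yau inequality $\delta=(2(n+1)c_2-nc_1^2)\cdot K^{n-2}\geq0$. We prove that the number of irreducible components of any stable limit of such manifolds, and the canonical degree of its double locus, are bounded by a linear function of $\delta$ which depends only on $n$. The volume does not enter, and there is no hypothesis on the singularities of the limit. For minimal surfaces of general type we also prove that the logarithm of the monodromy of any degeneration has rank at most $6(3c_2-K^2)$. Surfaces of arbitrarily large volume show that these orders of growth are optimal.
\end{abstract}

\maketitle

\section{Introduction}

The moduli spaces of varieties of general type are compactified by the stable varieties of Koll\'ar, Shepherd-Barron, and Alexeev \cite{KSB88,Ale96,Kol23}. A basic problem is to say, from the invariants of a smooth variety, how complicated its stable limits and their Hodge structures can be. For surfaces this has mostly been studied one moduli space at a time. For instance, Gallardo, Pearlstein, Schaffler, and Zhang \cite{GPSZ24} found eight boundary divisors for surfaces with $K^2=1$ and $p_g=2$. The general limit on each divisor is a main component with a K3 tail attached, and the monodromy is finite.

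The bounds on the number of components that apply to all moduli spaces are in terms of the volume. The volume of a component is bounded below by \cite{HMX14}, so the number of components is at most linear in $K^n$. For surfaces this argument is due to Koll\'ar \cite{Kol94}, and by Liu and Shokurov \cite{LS23} a reducible stable surface has at most $462K^2$ components.

In this paper we show that the volume can be replaced by the \emph{Miyaoka--Yau defect}
\[
\delta(X)=\bigl(2(n+1)c_2(X)-nc_1(X)^2\bigr)\cdot K_X^{n-2}.
\]
Here $X$ is a \emph{minimal manifold}, by which we mean a smooth complex projective variety of dimension $n\geq 2$ with $K_X$ nef and big. The defect is non-negative \cite{Yau77,Miy77,GKPT19}. It vanishes for ball quotients, which are rigid \cite{CV60}. Unlike the volume, it does not bound the varieties: there are infinitely many families of surfaces with the same defect, each having reducible limits. For a surface we write
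\[
\eps(X)=3c_2(X)-K_X^2=4\bigl(9\chi(\cO_X)-K_X^2\bigr)=\tfrac12\,\delta(X).
\]
Our main result is the following.

\begin{theorem}[Corollary~\ref{cor:count}]
\label{thm:main1}
For every $n\geq2$ there is a constant $C_n$ with the following property. Let $X_0$ be a stable limit of minimal manifolds of dimension $n$ and defect $\delta$, and let $D\subseteq X_0$ be the double locus. Then
\[
K_{X_0}^{n-1}\cdot D\leq C_n\,\delta,
\]
and $X_0$ has at most $C_n\,\delta+1$ irreducible components. If $n=2$, then $K_{X_0}\cdot D\leq104\,\eps$ and $X_0$ has at most $4368\,\eps+1$ irreducible components.
\end{theorem}

The theorem applies to every point in the closure of the locus of canonically polarized manifolds in a KSBA moduli space. In dimension two it applies to every point in the closure of the Gieseker moduli space. We deduce it from a more geometric statement, which has explicit constants in all dimensions: after removing tails of small total volume, only a double locus of small degree remains.

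\begin{theorem}[Theorem~\ref{thm:tails}]
\label{thm:main2}
In the setting of Theorem~\ref{thm:main1}, there is a set $\{Y_i\}_{i\in I}$ of components of $X_0$ such that
\[
\frac1n\sum_{i\in I}\vol(Y_i)+K_{X_0}^{n-1}\cdot D'\leq n\,\delta.
\]
Here $\vol(Y_i)$ is the degree of $K_{X_0}$ on $Y_i$, and $D'$ is the union of the components of $D$ which lie on no $Y_i$ with $i\in I$. If $\delta<K_{X_0}^n/n^2$, then the right hand side can be replaced by $\delta$.
\end{theorem}

The proof has two steps. In \S\,\ref{sec:splitting} we show that, if the defect is small compared with the volume, then every first order deformation becomes trivial after allowing poles along a divisor of degree at most $\delta$. A one-parameter family therefore carries a rational vector field which is transverse to the general fiber and has few poles. In \S\,\ref{sec:tails} we follow this vector field into the central fiber. Each component that it moves accounts for poles in proportion to its volume. Each double divisor between components that it does not move accounts for poles in proportion to its degree. The count takes place on a general curve section, so only the singularities of $X_0$ in codimension one matter.

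The first step also constrains the Hodge theory of degenerations. By the next result, a degeneration of surfaces is within a bounded rank of having finite monodromy, which is the situation studied in \cite[\S\,6]{GPSZ24}.

\begin{theorem}[Theorem~\ref{thm:ivhs} and Corollary~\ref{cor:monodromy}]
\label{thm:main3}
Let $X$ be a minimal surface of general type and $\eps=3c_2(X)-K_X^2$.
\begin{itemize}
\item[(a)] For every $\xi\in H^1(T_X)$, the contraction $\xi\colon H^{2,0}(X)\to H^{1,1}(X)$ has rank at most $3\eps$.
\item[(b)] For every smooth projective family of minimal surfaces over a punctured disk having $X$ as a fiber, the logarithm $N$ of the unipotent part of the monodromy on $H^2(X,\QQ)$ has rank at most $6\eps$.
\end{itemize}
\end{theorem}

In \S\,\ref{sec:examples} we construct the degenerations of Table~\ref{table:intro}. They show that linear growth in $\eps$ cannot be improved, however large the volume is.

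\begin{table}[ht]
\caption{Degenerations of surfaces, for $m\geq1$ and $b\geq2$.}
\label{table:intro}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
$K^2$ & $\eps$ & components & $K_{X_0}\cdot D$ & $\rk N$\\
\hline
$18m+144b$ & $72b$ & $b+1$ & $72(b-1)$ & $\geq38(b-2)$\\
\hline
\end{tabular}
\end{table}

\begin{remark}
The closest earlier results concern surfaces. Miyaoka \cite{Miy84} bounded the number of quotient singularities of a normal surface in terms of Chern numbers. Reider \cite{Rei05} proved that $h^1(T_X)\leq9\eps$ when $K_X$ is ample and $K_X^2\geq\frac83c_2(X)$. The idea behind our first step is his: a deformation class defines an extension of $\Omega_X^1$, and the instability of this extension produces a divisor. We carry it out in every dimension with a variant of the Higgs bundle from Simpson's proof of the Miyaoka--Yau inequality \cite{Sim88}. These works do not treat non-normal limits. Our second step rests on the semistability theorem of Guenancia \cite{Gue16}.
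\end{remark}

\begin{remark}
The numerical constants are not optimal. For $n\geq3$ the constant $C_n$ comes from \cite{HMX14}, and we do not make it explicit. Theorem~\ref{thm:main1} improves on the volume bound when $\delta/K^n$ is small. It gives nothing new for the surfaces of \cite{GPSZ24}, for which $K^2=1$ and $\eps=104$.
\end{remark}

\tableofcontents

\section{Preliminaries}

\subsection{Minimal manifolds and their stable limits}
\label{subsec:limits}

We work over $\CC$ and follow \cite{Kol13} for singularities of pairs.

\begin{definition}
Let $(T,0)$ be a smooth pointed curve. A \emph{stable family} is a flat projective morphism $f\colon\cX\to T$ with semi-log canonical fibers such that $K_{\cX/T}$ is $\QQ$-Cartier and $f$-ample. The fiber $X_0$ is a \emph{stable limit of minimal manifolds} if, over $T\setminus\{0\}$, the morphism $f$ is the relative canonical model of a smooth projective family of minimal manifolds.
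\end{definition}

Shrinking $T$ or making a finite base change preserves these conditions and does not change $X_0$. We use the following notation.

The \emph{double locus} $D\subseteq X_0$ is the non-normal locus with its reduced structure. It has pure codimension one, and we call its irreducible components \emph{double divisors}. We denote by $Y_i$ the normalizations of the irreducible components of $X_0$, and refer to them simply as components. Let $\Delta_i\subseteq Y_i$ be the conductor. It is a reduced divisor, the pair $(Y_i,\Delta_i)$ is log canonical, and $H_i=K_{Y_i}+\Delta_i$ is the pullback of $K_{X_0}$ \cite[Chapter~5]{Kol13}. We set $\vol(Y_i)=H_i^n$, so that $\sum_i\vol(Y_i)=K_{X_0}^n$.

\subsection{Semistability of tangent sheaves}

Let $H$ be a nef and big $\QQ$-Cartier divisor on a normal projective variety of dimension $n$. The degree of a torsion free sheaf $\cG$ is $c_1(\cG)\cdot H^{n-1}$, and its slope is $\mu(\cG)=\deg\cG/\rk\cG$.

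\begin{theorem}
\label{thm:semistable}
\leavevmode
\begin{itemize}
\item[(a)] \emph{(Enoki \cite{Eno88})} If $X$ is a minimal manifold, then $\Omega_X^1$ is semistable with respect to $K_X$.
\item[(b)] \emph{(Guenancia \cite{Gue16})} Let $(Y,\Delta)$ be a projective log canonical pair with $\Delta$ reduced and $H=K_Y+\Delta$ ample. Then $T_Y(-\log\Delta)$ is semistable with respect to $H$. In particular, its subsheaves of rank one have degree at most $-H^n/n$.
\end{itemize}
\end{theorem}

\subsection{Higgs sheaves}

A \emph{Higgs sheaf} on a smooth projective variety $X$ is a torsion free sheaf $\cE$ with a homomorphism $\theta\colon\cE\to\cE\otimes\Omega^1_X$ such that $\theta\wedge\theta=0$. Let $\mu_{\max}(\cE)$ be the largest slope of a nonzero $\theta$-invariant subsheaf, and let $\mu_{\min}(\cE)$ be the smallest slope of a nonzero torsion free quotient by a $\theta$-invariant subsheaf. The Higgs sheaf is semistable if $\mu_{\max}(\cE)=\mu(\cE)$. For $r=\rk\cE$, let
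\[
\mathrm{disc}(\cE)=2rc_2(\cE)-(r-1)c_1(\cE)^2=c_1(\cE)^2-2r\,\mathrm{ch}_2(\cE).
\]
The Bogomolov inequality for Higgs sheaves states that $\mathrm{disc}(\cE)\cdot H^{n-2}\geq0$ if $\cE$ is semistable with respect to an ample divisor $H$ \cite{Sim88,Sim92,Lan15}. We need the following standard consequence (compare \cite[Theorem~5.1]{Lan04}).

\begin{lemma}
\label{lem:bogomolov}
Let $H$ be nef and big, and let $\cE$ be a Higgs sheaf of rank $r$ and slope $\mu$. Then
\[
H^n\bigl(\mathrm{disc}(\cE)\cdot H^{n-2}\bigr)+r^2\bigl(\mu_{\max}(\cE)-\mu\bigr)\bigl(\mu-\mu_{\min}(\cE)\bigr)\geq0.
\]
\end{lemma}

\begin{proof}
Suppose first that $H$ is ample. Let $\cG_i$ be the Harder--Narasimhan factors of the Higgs sheaf $\cE$, with ranks $r_i$ and slopes $\mu_i$. Then
\[
\mathrm{disc}(\cE)=\sum_i\frac{r}{r_i}\mathrm{disc}(\cG_i)-\sum_{i<j}r_ir_j\left(\frac{c_1(\cG_i)}{r_i}-\frac{c_1(\cG_j)}{r_j}\right)^2.
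\]
The Bogomolov inequality and the Hodge index theorem give
\[
H^n\bigl(\mathrm{disc}(\cE)\cdot H^{n-2}\bigr)\geq-\sum_{i<j}r_ir_j(\mu_i-\mu_j)^2=-r\sum_ir_i(\mu_i-\mu)^2.
\]
Expanding $\sum_ir_i(\mu_{\max}-\mu_i)(\mu_i-\mu_{\min})\geq0$ shows that the last sum is at most $r(\mu_{\max}-\mu)(\mu-\mu_{\min})$. This proves the ample case.

In general, apply the ample case to $H+sA$, with $A$ ample and $s>0$ rational. For each $j$, the numbers $c_1(\cG)\cdot H^{n-1-j}\cdot A^j$ are bounded above as $\cG$ ranges over the subsheaves of $\cE$. Hence $\mu_{\max}$ for $H+sA$ is at most $\mu_{\max}(\cE)+O(s)$, and $\mu_{\min}$ for $H+sA$ is at least $\mu_{\min}(\cE)-O(s)$. The lemma follows as $s\to0$.
\end{proof}

\subsection{The degree of the conductor}

The next two lemmas are known consequences of the theorems of Hacon, McKernan, and Xu. We recall the arguments to fix the constants for surfaces.

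\begin{lemma}
\label{lem:conductor}
There is a constant $a_n\geq1$ such that $H^{n-1}\cdot\Delta\leq a_nH^n$ for every projective log canonical pair $(Y,\Delta)$ of dimension $n$ with $\Delta$ reduced and $H=K_Y+\Delta$ ample. One can take $a_2=13$.
\end{lemma}

\begin{proof}
By the ACC for log canonical thresholds and the global ACC \cite[Theorems~1.1 and~1.5]{HMX14}, there is a rational number $0<\beta<1$ with the following two properties. They concern a klt variety $G$ of dimension at most $n$ and a nonzero reduced $\QQ$-Cartier divisor $B$ on $G$.
\begin{itemize}
\item If $(G,\beta B)$ is log canonical, then so is $(G,B)$.
\item If $G$ is projective, $(G,\alpha B)$ is log canonical, $K_G+\alpha B\equiv0$, and $\alpha<1$, then $\alpha\leq\beta$.
\end{itemize}
For $n=2$, the first holds for any $\beta>5/6$ \cite{Kol94} and the second for $\beta=12/13$ \cite[Theorem~3.1]{LS23}.

Replace $(Y,\Delta)$ by a $\QQ$-factorial dlt modification, on which $H$ is nef and big. We claim that $K_Y+\beta\Delta$ is pseudo-effective. If not, a $(K_Y+\beta\Delta)$-MMP ends with a Mori fiber space \cite{BCHM10}. Let $G$ be its general fiber and $B$ the restriction of the transform of $\Delta$. As $K_Y+\Delta$ is big, we have $K_G+\alpha B\equiv0$ for some $\beta<\alpha<1$. This contradicts the two properties above. Therefore $H^{n-1}\cdot(H-(1-\beta)\Delta)\geq0$, and we take $a_n=1/(1-\beta)$.
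\end{proof}

\begin{lemma}
\label{lem:mindeg}
There is a constant $b_n>0$ such that $K_{X_0}^{n-1}\cdot D_j\geq b_n$ for every double divisor $D_j$ of a stable variety $X_0$ of dimension $n$. One can take $b_2=1/42$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the normalization of the divisorial part of the preimage of $D_j$ in $\coprod_iY_i$. It has degree two over $D_j$. By adjunction, $K_{X_0}$ pulls back to $K_\Gamma+\mathrm{Diff}$, where $(\Gamma,\mathrm{Diff})$ is log canonical and the coefficients of the different are standard, that is, equal to $1$ or of the form $1-1/k$. The volumes of such pairs are bounded below \cite[Theorem~1.3]{HMX14}.

If $n=2$, the different is invariant under the gluing involution of $\Gamma$. So $K_\Gamma+\mathrm{Diff}$ is the pullback of a log canonical divisor with standard coefficients on the normalization of $D_j$. The degree of this divisor is positive, hence at least $1/42$.
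\end{proof}

\section{Rational splittings of first order deformations}
\label{sec:splitting}

In this section $X$ is a minimal manifold. We write $K=K_X$, $V=K^n$, and $\delta=\delta(X)$, and we compute degrees with respect to $K$. A class $\xi\in H^1(T_X)=\mathrm{Ext}^1(\Omega^1_X,\cO_X)$ corresponds to an extension
\begin{equation}
\label{eq:extension}
0\to\cO_X\to E\to\Omega^1_X\to0.
\end{equation}

\begin{proposition}
\label{prop:splitting}
Assume that $\delta<V/n^2$. Then, for every extension \eqref{eq:extension}, there is an effective divisor $Z$ such that the inclusion $\cO_X\to\cO_X(Z)$ extends to a homomorphism $E\to\cO_X(Z)$, and
\begin{equation}
\label{eq:Z-bounds}
K^{n-1}\cdot Z\leq\delta,\qquad 2K^{n-1}\cdot Z-(n+2)K^{n-2}\cdot Z^2\leq\delta.
\end{equation}
\end{proposition}

\begin{proof}
Let $L_0\cong\cO_X$ be the kernel of $E\to\Omega^1_X$. Consider $\cE=E\oplus\cO_X$ with the Higgs field
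\[
\theta(e,h)=(0,1)\otimes\bar e,
\]
where $\bar e\in\Omega^1_X$ is the image of $e$. The sheaf $\cE$ has rank $n+2$ and the same Chern classes as $\Omega^1_X$. Therefore
\begin{equation}
\label{eq:chern}
\mu(\cE)=\frac{V}{n+2},\qquad 2\,\mathrm{ch}_2(\cE)\cdot K^{n-2}=\frac{V-\delta}{n+1},\qquad \mathrm{disc}(\cE)\cdot K^{n-2}=\frac{(n+2)\delta-V}{n+1}.
\end{equation}
By Theorem~\ref{thm:semistable}~(a), $\cE$ is an iterated extension of semistable sheaves of non-negative slope. So $\mu_{\min}(\cE)\geq0$, and Lemma~\ref{lem:bogomolov} gives
\[
V\,\frac{(n+2)\delta-V}{n+1}+(n+2)V\left(\mu_{\max}(\cE)-\frac{V}{n+2}\right)\geq0.
\]
Together with the assumption on $\delta$, this yields
\begin{equation}
\label{eq:mumax}
\mu_{\max}(\cE)\geq\frac{V-\delta}{n+1}>\frac{n-1}{n^2}\,V.
\end{equation}

We now identify a subsheaf of maximal slope. Let $\cG\subseteq\cE$ be $\theta$-invariant of slope $\mu_{\max}(\cE)$, and let $F\subseteq E$ be its projection. As $\mu(\cG)>0$, the sheaf $F$ is not contained in $L_0$. Hence $\theta(\cG)\neq0$, and so $\cG\cap(0\oplus\cO_X)$ has rank one. This intersection has non-positive degree, so $\mu(\cG)\leq\mu(F\oplus\cO_X)$. Every subsheaf of the form $F\oplus\cO_X$ is $\theta$-invariant, and saturation does not decrease the degree. We may therefore assume that $\cG=F\oplus\cO_X$ with $F$ saturated in $E$.

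Let $r$ be the rank of the image of $F$ in $\Omega^1_X$. By Theorem~\ref{thm:semistable}~(a) we have $\deg F\leq rV/n$. There are two cases to exclude.
\begin{itemize}
\item If $F\cap L_0\neq0$, then $\mu(\cG)\leq\frac{rV}{n(r+2)}\leq\frac{V}{n+2}\leq\frac{n-1}{n^2}V$.
\item If $F\cap L_0=0$ and $r\leq n-1$, then $\mu(\cG)\leq\frac{rV}{n(r+1)}\leq\frac{n-1}{n^2}V$.
\end{itemize}
Both contradict \eqref{eq:mumax}. So $F$ has rank $n$ and $F\cap L_0=0$.

The quotient $Q=E/F$ is torsion free of rank one, and $L_0\to Q$ is nonzero. Let $Z$ be the divisor of the resulting section of the line bundle $Q^{\vee\vee}$. Then $E\to Q^{\vee\vee}=\cO_X(Z)$ is the required homomorphism. Since $c_1(\cG)=K-Z$ and $\rk\cG=n+1$, the first inequality in \eqref{eq:mumax} says that $K^{n-1}\cdot Z\leq\delta$.

Finally, $\cG$ is a semistable Higgs sheaf, because it has maximal slope. Lemma~\ref{lem:bogomolov} gives
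\[
2\,\mathrm{ch}_2(\cG)\cdot K^{n-2}\leq\frac{(K-Z)^2\cdot K^{n-2}}{n+1}.
\]
We also have $2\,\mathrm{ch}_2(Q)\cdot K^{n-2}\leq Z^2\cdot K^{n-2}$, as $Q^{\vee\vee}/Q$ is supported in codimension at least two. Adding these inequalities and using \eqref{eq:chern}, we find
\[
V-\delta\leq(K-Z)^2\cdot K^{n-2}+(n+1)Z^2\cdot K^{n-2}.
\]
This is the second inequality in \eqref{eq:Z-bounds}.
\end{proof}

\begin{remark}
For $n=2$ the assumption of Proposition~\ref{prop:splitting} reads $K^2>\frac83c_2$, which is the range considered by Reider \cite{Rei05}. If $K$ is ample and $\delta=0$, then $Z=0$, and we recover the rigidity of ball quotients.
\end{remark}

Let $f\colon\cX\to T$ be a stable family with normal general fiber, and let $t$ be a local parameter at $0$. We call \emph{rational lift} of $\partial_t$ a $\CC$-derivation $v$ of the field $\CC(\cX)$ with $v(t)=1$. It is a rational section of $T_{\cX}$. We denote by $Z(v)$ its divisor of poles on the generic fiber $X_\eta$.

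\begin{corollary}
\label{cor:lift}
Let $f\colon\cX\to T$ exhibit $X_0$ as a stable limit of minimal manifolds of defect $\delta<K_{X_0}^n/n^2$. After a finite base change, there is a rational lift $v$ of $\partial_t$ with $K_{X_\eta}^{n-1}\cdot Z(v)\leq\delta$.
\end{corollary}

\begin{proof}
Let $k$ be an algebraic closure of $\CC(T)$, and let $X$ be the geometric generic fiber of the family of minimal manifolds. The differentials of $X$ over $\CC$ form an extension
\[
0\to\cO_X\,dt\to\Omega^1_{X/\CC}\to\Omega^1_{X/k}\to0.
\]
The field $k$ is abstractly isomorphic to $\CC$, so Proposition~\ref{prop:splitting} applies to the $k$-variety $X$. We obtain a homomorphism $\Omega^1_{X/\CC}\to\cO_X(Z)$ sending $dt$ to $1$, that is, a derivation $v$ with $v(t)=1$ and poles bounded by $Z$.

These data are defined over a finite extension of $\CC(T)$. We make the corresponding base change, and multiply $v$ by a rational function on the new base so that it takes the value $1$ on the new local parameter. The divisor $Z(v)$ is bounded by the pushforward of $Z$ to the canonical model, which has the same canonical degree as $Z$.
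\end{proof}

\section{Tails and double divisors of a stable limit}
\label{sec:tails}

We first state the result of this section and reduce it to a lower bound for the poles of a rational lift. The lower bound is proved in \S\,\ref{subsec:logtangent}--\ref{subsec:degree}, and we count the components in \S\,\ref{subsec:count}.

\begin{theorem}
\label{thm:tails}
Let $X_0$ be a stable limit of minimal manifolds of dimension $n$ and defect $\delta$. There is a set $I$ of components such that
\[
\frac1n\sum_{i\in I}\vol(Y_i)+K_{X_0}^{n-1}\cdot D'\leq n\,\delta,
\]
where $D'$ is the union of the double divisors lying on no component in $I$. If $\delta<K_{X_0}^n/n^2$, then $n\delta$ can be replaced by $\delta$.
\end{theorem}

\begin{proof}
If $\delta\geq K_{X_0}^n/n^2$, let $I$ be the set of all components. Then $D'$ is empty, and the left hand side equals $K_{X_0}^n/n\leq n\delta$. Otherwise, combine Corollary~\ref{cor:lift} with Proposition~\ref{prop:poles} below.
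\end{proof}

\begin{proposition}
\label{prop:poles}
Let $f\colon\cX\to T$ be a stable family of relative dimension $n\geq2$ with normal general fiber, and let $v$ be a rational lift of $\partial_t$. Let $I$ be the set of tails of $v$, in the sense of Definition~\ref{def:tail}, and define $D'$ as above. Then
\[
\frac1n\sum_{i\in I}\vol(Y_i)+K_{X_0}^{n-1}\cdot D'\leq K_{X_\eta}^{n-1}\cdot Z(v).
\]
\end{proposition}

\subsection{The logarithmic tangent bundle}
\label{subsec:logtangent}

At a general point of a double divisor, $X_0$ has analytic local equation $xy=0$. Hence $\cX$ has equation $xy=h(w_1,\ldots,w_{n-1},t)$ with $t\mid h$. Since the general fiber is normal, $h\neq0$, and so $h$ is a unit times a power of $t$ at a general point of the divisor.

It follows that there is an open subset $\cX^\circ\subseteq\cX$ with $\dim(X_0\setminus\cX^\circ)\leq n-2$ such that $f$ is smooth on $\cX^\circ\setminus D$, and near each point of $\cX^\circ\cap D$ the family is
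\begin{equation}
\label{eq:local}
\{xy=t^\ell\}\times\CC^{n-1}_{w},\qquad\ell\geq1.
\end{equation}
Let $\cT$ be the sheaf of derivations on $\cX^\circ$ which preserve the ideal $(t)$. It is locally free of rank $n+1$. In the toric chart \eqref{eq:local} it has the basis
\[
e_1=x\partial_x+\tfrac1\ell\,t\partial_t,\qquad e_2=y\partial_y+\tfrac1\ell\,t\partial_t,\qquad\partial_{w_1},\ldots,\partial_{w_{n-1}}.
\]

Let $Y_i^\circ\subseteq Y_i$ be the preimage of $\cX^\circ$. Its complement has codimension at least two. A section $u$ of $\cT$ is tangent to each branch of $X_0$, so it restricts to a vector field $\rho_i(u)$ on $Y_i^\circ$ which is tangent to $\Delta_i$.

\begin{lemma}
\label{lem:splitting}
The map $u\mapsto(\rho_i(u),u(t)/t)$ is an isomorphism
\[
\cT|_{Y_i^\circ}\cong T_{Y_i^\circ}(-\log\Delta_i)\oplus\cO_{Y_i^\circ}.
\]
In particular, $\ker\rho_i$ is a trivial line subbundle. At a point $p\in D\cap\cX^\circ$, the kernels attached to the two branches of $X_0$ are distinct lines in the fiber of $\cT$ at $p$.
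\end{lemma}

\begin{proof}
Where $f$ is smooth, the kernel of $\rho_i$ is spanned by $t\partial_t$ and the first claim is clear. In the chart \eqref{eq:local}, on the branch $\{y=t=0\}$, the map sends $e_1$ to $(x\partial_x,1/\ell)$, $e_2$ to $(0,1/\ell)$, and $\partial_{w_j}$ to $(\partial_{w_j},0)$. So it is an isomorphism, and the kernel of $\rho_i$ is spanned by $e_2$. By symmetry, the kernel on the other branch is spanned by $e_1$.
\end{proof}

\subsection{Definition of the tails}

Let $\cF\subseteq\cT$ be the saturated subsheaf of rank one which is generically spanned by $v$. It is a subbundle outside a subset of codimension two in $\cX^\circ$, and hence at a general point of each $Y_i$.

\begin{definition}
\label{def:tail}
The component $Y_i$ is a \emph{tail} of $v$ if $\rho_i(\cF)\neq0$ at its general point. Otherwise $Y_i$ is a \emph{main component}. For a tail, $\cM_i\subseteq T_{Y_i}(-\log\Delta_i)$ denotes the saturated subsheaf of rank one which is generically equal to $\rho_i(\cF)$.
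\end{definition}

By Theorem~\ref{thm:semistable}~(b), every tail satisfies
\begin{equation}
\label{eq:tail-degree}
c_1(\cM_i)\cdot H_i^{n-1}\leq-\frac1n\vol(Y_i).
\end{equation}

\subsection{The degree count on a family of curves}
\label{subsec:degree}

After shrinking $T$, choose $m>0$ such that $mK_{\cX/T}$ is Cartier and gives an embedding $\cX\subseteq\PP^M\times T$. Let $\Lambda\subseteq\PP^M$ be a general linear subspace of codimension $n-1$, and put $S=\cX\cap(\Lambda\times T)$. Such a subspace misses any given subset of $X_0$ of dimension at most $n-2$. By Bertini's theorem we may assume the following.
\begin{itemize}
\item The curve $S_0=X_0\cap\Lambda$ lies in $\cX^\circ$. It is smooth outside $D$, and $\Lambda$ meets $D$ transversely. So $S_0$ has $m^{n-1}K_{X_0}^{n-1}\cdot D_j$ nodes on each double divisor $D_j$.
\item The preimage $C_i\subseteq Y_i$ of $S_0$ is a smooth irreducible curve, and $\cF$ is a subbundle of $\cT$ at its general point. If $Y_i$ is a tail, then $\cM_i$ is a subbundle of $T_{Y_i}(-\log\Delta_i)$ along all of $C_i$.
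\item The generic fiber $S_\eta$ meets $Z(v)$ in finitely many points.
\end{itemize}
Shrinking $T$ again, we have $S\subseteq\cX^\circ$, and $S\to T$ is smooth outside the nodes of $S_0$. At a node, $S$ has equation $xy=t^\ell$. Let $\pi\colon\widetilde S\to S$ be the minimal resolution. Its central fiber is reduced. It consists of curves with normalizations $C_i$, and of a chain $R_p$ of $\ell-1$ rational curves over each node $p$. When $\ell=1$, we let $R_p$ be the point $p$. The bundle $\pi^*\cT$ is trivial on $R_p$, with fiber that of $\cT$ at $p$.

Let $\cL\subseteq\pi^*\cT$ be the saturated subsheaf of rank one determined by $\cF$. As $\widetilde S$ is a smooth surface, $\cL$ is a line bundle, and the map
\[
\iota\colon\cL\to\pi^*\cT
\]
vanishes at only finitely many points. In particular, $\iota$ is nonzero on every component of the central fiber.

\begin{proof}[Proof of Proposition~\ref{prop:poles}]
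We compute the degree of $\cL$ on a fiber of $\widetilde S\to T$ in two ways. On the generic fiber, $v$ defines a map $\cO(-Z(v))|_{S_\eta}\to\cL|_{S_\eta}$, which is nonzero because $v(t)=1$. Hence
\begin{equation}
\label{eq:generic-degree}
-\deg\cL|_{S_\eta}\leq m^{n-1}K_{X_\eta}^{n-1}\cdot Z(v).
\end{equation}
The central fiber has three kinds of components.
\begin{itemize}
\item[(i)] If $Y_i$ is a tail, then $\rho_i\circ\iota$ is a nonzero map $\cL|_{C_i}\to\cM_i|_{C_i}$. By \eqref{eq:tail-degree},
\[
-\deg\cL|_{C_i}\geq\frac{m^{n-1}}{n}\vol(Y_i).
\]
\item[(ii)] If $Y_i$ is a main component, then $\iota$ maps $\cL|_{C_i}$ into $\ker\rho_i$, which is trivial by Lemma~\ref{lem:splitting}. So $-\deg\cL|_{C_i}$ is the number of zeros of $\iota|_{C_i}$, counted with multiplicity.
\item[(iii)] On a component $R$ of a chain $R_p$, the line bundle $\cL|_R$ has a nonzero map to a trivial bundle. So $-\deg\cL|_R\geq0$. If equality holds, then $\iota|_R$ vanishes nowhere and its image is a constant line.
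\end{itemize}

Let $p$ be a node of $S_0$ on $D'$, and let $p_1,p_2\in\coprod_iC_i$ be its two preimages. Both lie on main components, possibly on the same one. We claim that $\iota$ vanishes at $p_1$ or at $p_2$, or else $\cL$ has negative degree on a component of $R_p$. Suppose not. By (iii) and the connectedness of $R_p$, the image of $\iota$ is the same line at all points of $R_p$. By (ii), this line is the kernel attached to the branch through $p_1$, and also the kernel attached to the branch through $p_2$. This contradicts Lemma~\ref{lem:splitting} and proves the claim.

Thus each node on $D'$ contributes at least $1$ to the sum of the terms in (ii) and (iii). Different nodes contribute through different points and different chains. There are $m^{n-1}K_{X_0}^{n-1}\cdot D'$ such nodes, so
\[
-\deg\cL|_{\widetilde S_0}\geq m^{n-1}\left(\frac1n\sum_{i\in I}\vol(Y_i)+K_{X_0}^{n-1}\cdot D'\right).
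\]
The degree of $\cL$ is the same on all fibers, and we conclude by \eqref{eq:generic-degree}.
\end{proof}

\subsection{The number of components}
\label{subsec:count}

\begin{corollary}
\label{cor:count}
Let $X_0$ be a stable limit of minimal manifolds of dimension $n$ and defect $\delta$. Let $a_n$ and $b_n$ be as in Lemmas~\ref{lem:conductor} and~\ref{lem:mindeg}. Then
\[
K_{X_0}^{n-1}\cdot D\leq n^2a_n\,\delta.
\]
There are at most $n^2a_n\delta/b_n$ double divisors and at most $n^2a_n\delta/b_n+1$ irreducible components.
\end{corollary}

\begin{proof}
Take $I$ and $D'$ as in Theorem~\ref{thm:tails}. Every double divisor not in $D'$ is the image of a component of $\Delta_i$ for some $i\in I$. By Lemma~\ref{lem:conductor},
\begin{align*}
K_{X_0}^{n-1}\cdot D&\leq K_{X_0}^{n-1}\cdot D'+\sum_{i\in I}H_i^{n-1}\cdot\Delta_i\\
&\leq na_n\left(K_{X_0}^{n-1}\cdot D'+\frac1n\sum_{i\in I}\vol(Y_i)\right)\leq n^2a_n\,\delta.
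\end{align*}
Lemma~\ref{lem:mindeg} now bounds the number of double divisors. Since $X_0$ is connected and $S_2$, it is connected in codimension one. So the number of components exceeds the number of double divisors by at most one.
\end{proof}

For $n=2$ we have $\delta=2\eps$, $a_2=13$, and $b_2=1/42$. This gives the constants $104$ and $4368$ in Theorem~\ref{thm:main1}.

\section{Limit mixed Hodge structures of degenerations of surfaces}
\label{sec:hodge}

In this section $X$ is a minimal surface of general type, $K=K_X$, and $\eps=3c_2(X)-K^2$. Recall that $\eps$ is a non-negative multiple of $4$. The divisor $Z$ of Proposition~\ref{prop:splitting} may be non-reduced, so we need a preliminary estimate.

\begin{lemma}
\label{lem:normal-sheaf}
Let $Z$ be an effective divisor on $X$, and assume that $z=K\cdot Z\leq K^2/4$. Then
\[
h^0(\cO_Z(Z))\leq\max\left(\frac z4+1,\frac z2\right).
\]
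\end{lemma}

\begin{proof}
Let $A$ be a $1$-connected effective divisor. A line bundle of degree zero on every component of $A$ has at most one independent section \cite[\S\,II.12]{BHPV04}. By subtracting effective Cartier divisors on $A$ supported at general points, we deduce that
\begin{equation}
\label{eq:connected}
h^0(\cO_A(L))\leq L\cdot A+1\quad\text{for every nef divisor }L.
\end{equation}

If $Z\cdot C<0$ for a component $C$ of $Z$, then the sequence
\[
0\to\cO_{Z-C}(Z-C)\to\cO_Z(Z)\to\cO_C(Z)\to0
\]
shows that replacing $Z$ by $Z-C$ does not change $h^0(\cO_Z(Z))$. It does not increase $z$ either. So we may assume that $Z$ is nef and nonzero.

If $Z^2>0$, then the Hodge index theorem shows that $Z$ is $1$-connected and that $Z^2\leq z^2/K^2\leq z/4$. We conclude by \eqref{eq:connected}.

If $Z^2=0$, then $Z$ is orthogonal to all its components. By Zariski's lemma, $Z=\sum_jm_jA_j$, where the $A_j$ are disjoint, nef, $1$-connected, and $A_j^2=0$. The sheaf $\cO_Z(Z)$ has a filtration with quotients $\cO_{A_j}(kA_j)$ for $1\leq k\leq m_j$. So \eqref{eq:connected} gives $h^0(\cO_Z(Z))\leq\sum_jm_j$. Each $K\cdot A_j$ is positive by the Hodge index theorem and even by adjunction. Hence $\sum_jm_j\leq z/2$.
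\end{proof}

\begin{theorem}
\label{thm:ivhs}
For every $\xi\in H^1(T_X)$, the contraction $\xi\colon H^0(K)\to H^1(\Omega^1_X)$ has rank at most $3\eps$.
\end{theorem}

\begin{proof}
Suppose first that $\eps\geq K^2/8$. Then $\eps\geq4$ and $c_2\leq3\eps$, so Noether's formula gives $\chi(\cO_X)\leq11\eps/12$. Beauville's inequality $p_g\geq2q-4$ \cite{Bea82} is equivalent to $p_g\leq2\chi(\cO_X)+2$. Hence $p_g\leq3\eps$, and there is nothing more to prove.

Suppose now that $\eps<K^2/8$. Proposition~\ref{prop:splitting} gives an effective divisor $Z$ such that $\xi$ maps to zero in $H^1(T_X(Z))$, and such that $z=K\cdot Z$ satisfies
\[
z\leq2\eps<K^2/4,\qquad z-2Z^2\leq\eps.
\]
If $\eps=0$, then $z=0$ and $Z^2\geq0$, so $Z=0$ by the Hodge index theorem and $\xi=0$. We may therefore assume that $\eps\geq4$.

For $\omega\in H^0(K-Z)$, the contraction $\omega\colon T_X\to\Omega^1_X$ factors through $T_X(Z)$. So $\xi$ annihilates $H^0(K-Z)$, and its rank is at most $h^0(\cO_Z(K))$. By Riemann--Roch and duality on $Z$, and by Lemma~\ref{lem:normal-sheaf},
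\[
h^0(\cO_Z(K))=\frac{z+(z-2Z^2)}{4}+h^0(\cO_Z(Z))\leq\frac{3\eps}{4}+\max\left(\frac\eps2+1,\eps\right)\leq3\eps.\qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:monodromy}
Consider a smooth projective family of minimal surfaces over a punctured disk, with $X$ as a fiber. Let $N$ be the logarithm of the unipotent part of the monodromy on $H^2(X,\QQ)$. Then $\rk N\leq6\eps$. If $W_1,\ldots,W_s$ are the components of the central fiber of a projective semistable model, then
\[
\sum_jp_g(W_j)\geq p_g(X)-3\eps.
\]
\end{corollary}

\begin{proof}
A base change multiplies $N$ by a positive integer, so we may assume that the monodromy is unipotent. Let $h^{p,q}$ be the Hodge--Deligne numbers of the limit mixed Hodge structure on $H^2$, and put $r=h^{2,2}+h^{2,1}$. The weight filtration is the monodromy filtration of $N$. Hence $\rk N=2r$, and the induced map $N\colon\Gr_F^2\to\Gr_F^1$ has rank $r$.

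By \cite{Sch73}, the Hodge bundles extend over the disk, and $\nabla_{t\partial_t}$ induces a holomorphic map $\Gr_F^2\to\Gr_F^1$ whose value at $0$ is a nonzero multiple of $N$. For $t\neq0$ this map is the contraction with a Kodaira--Spencer class. By Theorem~\ref{thm:ivhs} and the lower semicontinuity of the rank, $r\leq3\eps$. The last statement follows because the Clemens--Schmid sequence gives $\sum_jp_g(W_j)=h^{2,0}=p_g(X)-r$ \cite{Mor84}.
\end{proof}

\section{Degenerations with fixed defect and large volume}
\label{sec:examples}

We conclude by constructing the examples in Table~\ref{table:intro}. The smooth surfaces are obtained from a fibered ball quotient by base change, as in Sommese's work on Chern slopes \cite{Som84}.

\begin{proposition}
For all $m\geq1$ and $b\geq2$ there is a family of canonically polarized smooth surfaces with $K^2=18m+144b$ and $\eps=72b$ whose stable limit $X_0$ has $b+1$ components. It satisfies $K_{X_0}\cdot D=72(b-1)$ and $\rk N\geq38(b-2)$.
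\end{proposition}

\begin{proof}
The Cartwright--Steger surface is a ball quotient with $K^2=9$ and $c_2=3$. Its Albanese map is a fibration of genus $19$ over an elliptic curve \cite{CKY17}. An \'etale base change of degree $m$ gives a fibration $P\to B$ with $K_P^2=9m$ and $c_2(P)=3m$. Let $F$ be the fiber over a regular value $o\in B$, so that $K_P\cdot F=36$.

Let $\Gamma\to B$ be a double cover branched at $2b$ regular values, and let $X=P\times_B\Gamma$. Then $X$ is smooth, and $K_X$ is numerically the pullback of the ample class $K_P+bF$. Hence
\[
K_X^2=18m+144b,\qquad c_2(X)=6m+72b,\qquad\eps(X)=72b.
\]

We let the branch points collide at $o$ so that the stable limit of the pointed curve is $B$ with a chain of $b-1$ rational curves attached at $o$. The last curve of the chain carries four of the points, and each of the others carries two. Take the admissible double cover $\Gamma_0$ which is trivial over $B$. It consists of two copies of $B$ and of curves $T_1,\ldots,T_{b-1}$. Each copy of $B$ meets $T_1$ once, and $T_j$ meets $T_{j+1}$ twice. The curve $T_{b-1}$ is elliptic and the other $T_j$ are rational. The cover is \'etale over the nodes, so it deforms with the pointed curve. After a finite base change we obtain a family of nodal curves $\mathcal{C}\to T$ with a map to $B$, whose central fiber is $\Gamma_0$ and whose general fiber is a curve $\Gamma$ as above.

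Put $\cX=P\times_B\mathcal{C}$. Since $P\to B$ is smooth over $o$, the fiber $X_0$ has simple normal crossings. Its components are two copies of $P$ and the $b-1$ products $T_j\times F$, and $K_{X_0}$ is ample on each of them. The double locus consists of $2b-2$ disjoint copies of $F$, each of canonical degree $36$. So $K_{X_0}\cdot D=72(b-1)$.

Finally, the weight one part of the limit mixed Hodge structure on $H^2$ is the cokernel of the difference of the restriction maps $\bigoplus_iH^1(Y_i)\to H^1(D)$ \cite{Mor84}. This cokernel surjects onto $H^1(G)\otimes H^1(F)$, where $G$ is the dual graph of $\Gamma_0$. The graph has first Betti number $b-2$, and $N$ maps $\Gr^W_3$ isomorphically onto $\Gr^W_1$. Therefore $\rk N\geq38(b-2)$.
\end{proof}

\end{document}
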